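# A short proof of the giant component theorem for random multipartite graphs with given degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gamarnik and Misra proved that a supercritical random multipartite graph with given degrees has one component with $(\eta+o(1))n$ vertices, where $\eta$ is the survival probability of a multitype branching process, and that all other components have $O(\log n)$ vertices. We give a short proof under the same hypotheses. It rests on a supermartingale that controls the exploration of a component at every scale up to the size of the giant. We also improve their subcritical bound from $O(\omega^2\log n)$ to $O(\omega\log n)$, where $\omega$ is the maximum degree.

## 1. The theorem

Split $n$ vertices into a fixed number of parts. Prescribe for every vertex its number of neighbours in each part, including its own. We assume that a simple graph with these degrees exists, and let $G_n$ be a uniformly random one. "Whp" means with probability tending to 1 as $n\to\infty$.

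A half-edge has *type* $s=(i,j)$ if it lies in part $i$ and points to part $j$. Its partner then has type $\bar s=(j,i)$. Let $S$ be the set of types that occur, which is fixed and nonempty. The *degree* of a vertex is the vector $d\in\mathbb Z_{\ge0}^S$ counting its half-edges of each type. Write $|d|=\sum_s d_s$ and $x^d=\prod_s x_s^{d_s}$. Inequalities between vectors are coordinatewise, and $\|\cdot\|$ is the maximum norm.

Let $n_d$ be the number of vertices of degree $d$, and let $\omega$ be the largest $|d|$ that occurs. The number of half-edges of type $s$ is $m_s=\sum_d d_sn_d=m_{\bar s}$. In this notation, Assumption 1 of Gamarnik and Misra [4] gives a probability distribution $(p_d)$ with

$$
\frac{n_d}{n}\to p_d,\qquad \sum_d|d|^2\frac{n_d}{n}\to\sum_d|d|^2p_d<\infty,\qquad \lambda_s:=\sum_d d_sp_d>0\quad(s\in S).\tag{1}
$$

By uniform integrability, all first and second moments of the degree vector converge. In particular $m_s/n\to\lambda_s=\lambda_{\bar s}$. Also $\omega=O(\sqrt n)$.

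The branching process $\mathcal T$ is defined as follows. The root has offspring vector $d$ with probability $p_d$. An individual of type $s$ has offspring vector $d-e_{\bar s}$ with probability $d_{\bar s}p_d/\lambda_s$, where $e_{\bar s}$ is a unit vector. For $x\in[0,1]^S$ put

$$
f_s(x)=\sum_{d:\,d_{\bar s}\ge1}\frac{d_{\bar s}p_d}{\lambda_s}\,x^{d-e_{\bar s}},\qquad h(x)=\sum_d p_d(1-x^d).
$$

The mean offspring matrix is $M_{sr}=\partial_rf_s(\mathbf 1)$. The vector $q$ of extinction probabilities is the limit of the iterates of $f$ started at $0$. Thus $f(q)=q$, and

$$
\eta:=\mathbb P(|\mathcal T|=\infty)=h(q).
$$

**Theorem.** *Assume (1), and that $M$ is irreducible with Perron–Frobenius eigenvalue $\gamma$.*

**(a)** *If $\gamma>1$, then $\eta>0$ and the largest component $C_1$ of $G_n$ satisfies $|C_1|/n\to\eta$ in probability. Whp all other components have $O(\log n)$ vertices.*

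**(b)** *If $\gamma<1$, then whp all components have $O(\omega\log n)$ vertices.*

### Previous work

Part (a), and part (b) with $\omega^2$ in place of $\omega$, are the main results of [4] (Theorems 2 and 3 in the arXiv version).

The case of one part goes back to Molloy and Reed [11, 12]. Other proofs for one part were given by Janson and Luczak [8], using a continuous-time exploration; by Bollobás and Riordan [3], using sprinkling and no second moment assumption; and by van der Hofstad [5], using local convergence. These three bound the second component by $o(n)$. Van der Hofstad, Komjáthy and Vadon [6] determined the size of the giant in the bipartite model.

Maitra [10] recently studied the multipartite model without irreducibility. The supercritical conclusion of the giant component theorem there is $\liminf\mathbb E|C_1|/n>0$. To my knowledge, the proof in [4] is the only previous proof of the full statement (a).

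### What is new

The contribution is the proof of (a), together with the saving of a factor $\omega$ in (b).

The proof of (a) in [4] has five stages:

1. It couples the exploration to a smaller process with positive drift.
2. It runs a staged exploration to produce linearly many active half-edges of every type.
3. It uses those half-edges to prove uniqueness.
4. It couples with a branching process for order $\log n$ steps and uses continuity of survival probabilities.
5. It proves concentration of the size by edge exposure.

We replace these stages by one estimate (Proposition 2) and the easy upper bound that comes from counting finite trees.

The idea is to attach to the exploration a vector $x$, defined so that *exactly* $m_sx_sx_{\bar s}$ half-edges of type $s$ are unpaired. The number of unreached vertices of degree $d$, divided by $x^d$, is then a supermartingale. It follows that the exploration can end only where $x\le f(x)$ holds approximately. By convexity, $x\le f(x)$ forces $x=\mathbf 1$ or $x\le q$. So a component is either tiny or has at least about $\eta n$ vertices, and there is room for only one of the second kind.

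The vector $x$ is a discrete, multitype analogue of the quantity $e^{-t}$ in Janson and Luczak [8]. Arguing through a gap in the component sizes is classical; see, for example, Karp [9]. The upper bound from finite trees is folklore (see [5]). Lemma 1 adapts the usual convexity argument for extinction probabilities [1]. The eigenvector weights in the proof of (b) are those of [4].

### Tools

We use three standard facts, versions of which are also used in [4].

* **Perron–Frobenius.** $M$ has strictly positive left and right eigenvectors for $\gamma$.
* **Azuma–Hoeffding.** A supermartingale with increments bounded in absolute value by $A$ satisfies $\mathbb P(Y_t-Y_0\ge\delta t)\le e^{-\delta^2t/(2A^2)}$ for all $\delta>0$.
* **Simplicity.** Suppose the number of edges tends to infinity and the sum of the squared degrees is at most a constant times the number of edges. Then the ordinary and the bipartite configuration models are simple with probability bounded away from zero for large $n$. See [7, Theorem 1.1] for the first. The second is due to [2]; see [7, Theorem 6.1 and the remark after it].

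Match the half-edges of type $s$ with those of type $\bar s$ uniformly at random, independently for the different sets $\{s,\bar s\}$. Conditioned on being simple, the resulting multigraph is distributed as $G_n$. It is simple exactly when each of these matchings gives a simple graph. By (1) and the third fact, this has probability bounded away from zero. It therefore suffices to prove the theorem for the multigraph, and we work with it from now on.

Let $C(U)$ be the union of the components meeting a vertex set $U$. We *explore* it in the usual way. Initially the vertices of $U$ are *reached*. An unpaired half-edge at a reached vertex is *active*. A step *drawing type $s$* takes an active half-edge of type $\bar s$ and pairs it with a uniformly random other unpaired half-edge of type $s$, whose vertex becomes reached. The active half-edge may be chosen by any rule that depends only on the past. When no active half-edge remains, we have revealed $C(U)$, one edge per step.

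## 2. A lemma on generating functions

**Lemma 1.** *Let $\gamma>1$. Then $q_s<1$ for all $s$, and so $\eta>0$. For every $\varepsilon>0$ there is $c\in(0,1)$ such that every $x\in[0,1]^S$ with $h(x)\le\eta-\varepsilon$ satisfies*

$$
\max_s\,\bigl(x_s-f_s(x)\bigr)\ge c\,\|\mathbf 1-x\|.\tag{2}
$$

*Proof.* Let $y$ and $z$ be positive left and right eigenvectors for $\gamma$, with $\sum_sy_s=1$. As $x\to\mathbf 1$,

$$
x-f(x)=(M-I)(\mathbf 1-x)+o(\|\mathbf 1-x\|).\tag{3}
$$

Hence $f(\mathbf 1-az)\le\mathbf 1-az$ for small $a>0$. Since $f$ is increasing, iterating from $0$ gives $q\le\mathbf 1-az$. This proves the first assertion.

Next we show that

$$
x\le f(x)\quad\Longrightarrow\quad x\le q\ \text{ or }\ x=\mathbf 1.\tag{4}
$$

Put $w(\theta)=q+\theta(\mathbf 1-q)$. Each function $\varphi_s(\theta)=f_s(w(\theta))-w_s(\theta)$ is convex on $[0,1]$ and vanishes at both ends, so $\varphi_s\le0$.

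Suppose that $x\le f(x)$ and $x\not\le q$. Take the least $\theta\in(0,1]$ with $x\le w:=w(\theta)$. Then $x_s=w_s$ for some $s$, and for any such $s$,

$$
w_s=x_s\le f_s(x)\le f_s(w)\le w_s .
$$

All coordinates of $w$ are positive. So the equality $f_s(x)=f_s(w)$ forces $x_r=w_r$ for every variable that occurs in $f_s$, that is, whenever $M_{sr}>0$. By irreducibility, $x=w=f(w)$.

If $\theta<1$, each convex function $\varphi_s$ has three zeros and so vanishes identically. Differentiating at $1$ gives $M(\mathbf 1-q)=\mathbf 1-q$. Multiplying by $y$ gives $\gamma=1$, a contradiction. So $\theta=1$ and $x=\mathbf 1$, proving (4).

Finally, by (3), the left side of (2) is at least

$$
y\cdot(x-f(x))=(\gamma-1)\,y\cdot(\mathbf 1-x)+o(\|\mathbf 1-x\|).
$$

This gives (2), for small $c$, on an open neighbourhood of $\mathbf 1$ in the cube. The rest of the set $\{h\le\eta-\varepsilon\}$ is compact. It contains no point $x\le q$, because $h$ is decreasing. By (4), the continuous left side of (2) is positive on this compact set, and so is bounded away from zero there. Decreasing $c$ completes the proof. ∎

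## 3. The main estimate

**Proposition 2.** *Let $\gamma>1$ and $\varepsilon>0$. There are $B,b>0$ such that, for all large $n$, all vertex sets $U$ and all integers $1\le k\le\sqrt n$,*

$$
\mathbb P\bigl(C(U)\text{ has at least }k\text{ edges and fewer than }(\eta-2\varepsilon)n\text{ vertices}\bigr)\le Be^{-bk}.
$$

*Proof.* Take $c$ from Lemma 1 and put $\Lambda=1+\sum_s\lambda_s$. Choose $\beta\in(0,\varepsilon)$, then a finite set $F$ of degrees, and then $\delta>0$, so that

$$
\beta<\frac{c^2}{8}\min_s\lambda_s,\qquad \sum_{d\notin F}|d|^2p_d+\delta\Lambda\sum_{d\in F}|d|<\beta.\tag{5}
$$

**Step 1: the vector $x$.** Explore from $U$, and let $L_s=L_{\bar s}$ be the current number of unpaired half-edges of type $s$. Start with $x=\mathbf 1$. At a step drawing type $s$, multiply the single coordinate $x_s$ by

$$
\rho=\begin{cases}1-1/L_s,&s\ne\bar s,\\[2pt] \sqrt{1-2/L_s},&s=\bar s,\end{cases}
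$$

where $L_s$ is evaluated before the step. Then at all times

$$
L_s=m_s\,x_s\,x_{\bar s}\qquad(s\in S).\tag{6}
$$

We allow type $s$ to be drawn only while $x_s\ge c/2$. Choose among the allowed steps by any fixed rule, and stop at the first time $T$ when there is none.

For large $n$, all coordinates of $x$ stay at least $c/4$. Indeed, as long as this holds, (6) gives $L_s\ge m_sc^2/16$. So the next factor is $\rho=1-O(1/n)\ge1/2$, and it is applied to a coordinate that is at least $c/2$.

**Step 2: the supermartingale.** Let $N_d$ be the current number of unreached vertices of degree $d$. A step drawing type $s$ chooses among $\ell$ half-edges, where $\ell=L_s$ if $s\neq\bar s$ and $\ell=L_s-1$ if $s=\bar s$. In both cases $1-1/\ell\le\rho$. In the second case this is because $(1-1/\ell)^2\le(\ell-1)/(\ell+1)=\rho^2$.

Exactly $d_sN_d$ of the $\ell$ choices decrease $N_d$, each by one. The conditional expectation of the new value of $N_d$ is therefore

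$$
N_d\,(1-d_s/\ell)\le N_d\,(1-1/\ell)^{d_s}\le N_d\,\rho^{d_s}.
$$

The same step multiplies $x^d$ by $\rho^{d_s}$. Hence **$N_d/x^d$, stopped at $T$, is a supermartingale.** Its initial value is at most $n_d$.

For fixed $d$ its increments are $O(1)$, since $N_d\le n$ changes by at most $1$, while $x^{-d}\le(4/c)^{|d|}$ changes by $O(1/n)$. Apply Azuma–Hoeffding at each time $t\ge k$, and sum over $t$ and over $d\in F$. Outside an event of probability at most $Be^{-bk}$, either $T<k$ or, at time $T$,

$$
N_d\le n_dx^d+\delta T\qquad\text{for all }d\in F.\tag{7}
$$

From now on all quantities are evaluated at time $T$. Suppose that $C(U)$ has at least $k$ edges. If every $x_s\ge c/2$, then no active half-edge remains, so $T\ge k$. Otherwise some $x_s<1/2$, and (6) gives $2T\ge m_s-L_s\ge m_s/2$, so again $T\ge k$ for large $n$.

It therefore suffices to show, deterministically, that $T\ge1$ and (7) imply $|C(U)|\ge(\eta-2\varepsilon)n$.

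**Step 3: the error terms.** Put $u=\|\mathbf 1-x\|$, which is positive since $T\ge1$. We have $1-x^d\le|d|u$ and $1-x_sx_{\bar s}\le2u$. By (6),

$$
T=\tfrac12\sum_sm_s(1-x_sx_{\bar s})\le\Lambda nu .
$$

Let $R_d=n_d-N_d$ be the number of reached vertices of degree $d$, and put

$$
\Delta_d=\max\bigl\{0,\ p_d(1-x^d)-R_d/n\bigr\}.
$$

Always $\Delta_d\le|d|p_du$; in particular $\Delta_0=0$. For $d\in F$, (7) gives $\Delta_d\le\bigl(|d|\,|p_d-n_d/n|+\delta\Lambda\bigr)u$. By (1) and (5), for large $n$,

$$
\sum_d|d|\,\Delta_d\le\beta u.\tag{8}
$$

**Step 4: where the exploration can stop.** Suppose that $h(x)\le\eta-\varepsilon$. By Lemma 1, some $s$ has $x_s-f_s(x)\ge cu$. In particular $x_s\ge c(1-x_s)$, so $x_s\ge c/2$ and drawing type $s$ is still allowed.

As the exploration has stopped, there is no active half-edge of type $\bar s$. So the half-edges of type $\bar s$ at reached vertices are exactly the paired ones. By (6),

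$$
\sum_dd_{\bar s}\frac{R_d}{n}=\frac{m_s}{n}(1-x_sx_{\bar s})\le\lambda_s(1-x_sx_{\bar s})+\beta u
$$

for large $n$. On the other hand, by (8) and the definition of $f_s$,

$$
\sum_dd_{\bar s}\frac{R_d}{n}\ge\sum_dd_{\bar s}\,p_d(1-x^d)-\beta u=\lambda_s\bigl(1-x_{\bar s}f_s(x)\bigr)-\beta u .
$$

Together these give

$$
2\beta u\ge\lambda_s\,x_{\bar s}\bigl(x_s-f_s(x)\bigr)\ge\lambda_s\cdot\frac c4\cdot cu,
$$

which contradicts (5). Therefore $h(x)>\eta-\varepsilon$. Using (8) once more,

$$
\frac{|C(U)|}{n}\ge\sum_d\frac{R_d}{n}\ge h(x)-\beta>\eta-2\varepsilon.\qquad∎
$$

## 4. Proof of part (a)

Take $b$ from Proposition 2 with $\varepsilon=\eta/6$, and put $k=\lceil(2/b)\log n\rceil$. Call a component *large* if it has at least $k$ edges. Every other component has at most $k$ vertices. Let $Z$ be the total number of vertices in large components.

**Whp every large component has at least $2\eta n/3$ vertices.** Apply Proposition 2 with $\varepsilon=\eta/6$ to each of the $n$ singletons $U$. The total failure probability is $O(1/n)$.

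**For every $\varepsilon>0$, whp $Z\ge(\eta-3\varepsilon)n$.** Fix a set $U$ of $2k$ vertices of nonzero degree. Then $C(U)$ always has at least $k$ edges. Since $k\to\infty$, Proposition 2 gives $|C(U)|\ge(\eta-2\varepsilon)n$ whp. At most $2k^2=o(n)$ of these vertices lie in components that are not large.

**We have $\mathbb EZ\le(\eta+o(1))n$.** Explore from a uniformly random vertex in breadth-first order, queueing the half-edges at each vertex by type. Generate $\mathcal T$ in the same order.

A finite outcome of $\mathcal T$ is specified by the sequence of degrees $d^{(0)},\dots,d^{(j)}$ chosen by its individuals. This sequence determines the types $s_1,\dots,s_j$ of the individuals other than the root. The probability that the exploration meets distinct vertices with these degrees, and so ends after $j$ steps, is

$$
\frac{n_{d^{(0)}}}{n}\prod_{i=1}^j\frac{d^{(i)}_{\bar s_i}\bigl(n_{d^{(i)}}-O(j)\bigr)}{m_{s_i}-O(j)}\ \longrightarrow\ p_{d^{(0)}}\prod_{i=1}^j\frac{d^{(i)}_{\bar s_i}\,p_{d^{(i)}}}{\lambda_{s_i}} .
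$$

The limit is the probability of that outcome of $\mathcal T$. These events are disjoint, and each implies that the component is not large once $k>j$. Fatou's lemma gives $\liminf(1-\mathbb EZ/n)\ge\mathbb P(|\mathcal T|<\infty)=1-\eta$, as claimed.

**Conclusion.** The lower bound on $Z$ gives $\mathbb E(\eta-Z/n)_+\to0$. With the upper bound on $\mathbb EZ$,

$$
\mathbb E\,|Z/n-\eta|=\mathbb E(Z/n-\eta)+2\,\mathbb E(\eta-Z/n)_+\le o(1).
$$

So $Z/n\to\eta$ in probability, and whp $0<Z<4\eta n/3$. Since whp each large component has at least $2\eta n/3$ vertices, whp there is exactly one. It has $Z$ vertices, and every other component has at most $k=O(\log n)$ vertices. ∎

**Remark.** Gamarnik and Misra also show that the giant has linearly many vertices in every part, assuming that every part is incident with edges. This follows from the same proof.

Given a set $D$ of degrees, let $h_D(x)=\sum_{d\in D}p_d(1-x^d)$. The proof of (2) uses only that $h$ is continuous and decreasing, so it applies with $h_D$ and $h_D(q)$ in place of $h$ and $\eta$. Sum only over $d\in D$ in the last line of Step 4. With the set $U$ of $2k$ vertices above, this shows that whp the giant has at least $(h_D(q)-3\varepsilon)n$ vertices with degrees in $D$. For part $i$, let $D$ consist of the nonzero vectors supported on the types $(i,\cdot)$. Then $h_D(q)>0$, because every $\lambda_s>0$ and every $q_s<1$.

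## 5. Proof of part (b)

Let $Mz=\gamma z$, where $z$ is positive and $\|z\|=1$. Choose $a\in(0,1)$ with $(1+a)\gamma<1$, and put

$$
\kappa=\frac a2\bigl(1-(1+a)\gamma\bigr)\min_sz_s,\qquad \theta=\frac a\omega,\qquad k=\Bigl\lceil\frac2\kappa\,\omega\log n\Bigr\rceil=o(n).
$$

Explore the whole component of a fixed vertex, and let $T$ be the number of steps. Give each half-edge of type $s$ the weight $z_s$. Let $W_t\ge0$ be the total weight of the active half-edges after $t$ steps, so that $W_0\le\omega$.

Suppose that $t<\min(T,k)$ and that the next step pairs an active half-edge of type $s$. Let $X=z\cdot d-z_{\bar s}$, where $d$ is the degree of the partner's vertex. Then $0\le X\le\omega$ and $W_{t+1}-W_t\le X-z_s$. There are at least $m_s-2k$ possible partners. By (1), uniformly in the past,

$$
\mathbb E[X\mid\text{past}]\le\frac{\sum_dd_{\bar s}n_d\,(z\cdot d-z_{\bar s})}{m_s-2k}=(Mz)_s+o(1)=\gamma z_s+o(1).
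$$

Since $0\le\theta X\le a<1$, we have $e^{\theta X}\le1+(1+a)\theta X$. Hence, for large $n$,

$$
\mathbb E\bigl[e^{\theta(W_{t+1}-W_t)}\bigm|\text{past}\bigr]\le\exp\Bigl(\theta\bigl[(1+a)\gamma z_s-z_s+o(1)\bigr]\Bigr)\le e^{-\kappa/\omega}.
$$

Iterating this bound gives

$$
\mathbb P(T\ge k)\le\mathbb E\bigl[e^{\theta W_k};\,T\ge k\bigr]\le e^{\theta W_0-\kappa k/\omega}\le e\,n^{-2}.
$$

By a union bound over the starting vertex, whp every component has fewer than $k$ edges, and so at most $k=O(\omega\log n)$ vertices. ∎

## References

1. K. B. Athreya and P. E. Ney, *Branching Processes*, Springer, 1972.
2. J. Blanchet and A. Stauffer, Characterizing optimal sampling of binary contingency tables via the configuration model, *Random Structures & Algorithms* 42 (2013), 159–184.
3. B. Bollobás and O. Riordan, An old approach to the giant component problem, *J. Combin. Theory Ser. B* 113 (2015), 236–260.
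4. D. Gamarnik and S. Misra, Giant component in random multipartite graphs with given degree sequences, *Stochastic Systems* 5 (2015), 372–408; arXiv:1306.0597.
5. R. van der Hofstad, The giant in random graphs is almost local, arXiv:2103.11733.
6. R. van der Hofstad, J. Komjáthy and V. Vadon, Phase transition in random intersection graphs with communities, *Random Structures & Algorithms* 60 (2022), 406–461.
7. S. Janson, The probability that a random multigraph is simple, II, *J. Appl. Probab.* 51A (2014), 123–137; arXiv:1307.6344.
8. S. Janson and M. J. Luczak, A new approach to the giant component problem, *Random Structures & Algorithms* 34 (2009), 197–216.
9. R. M. Karp, The transitive closure of a random digraph, *Random Structures & Algorithms* 1 (1990), 73–93.
10. N. Maitra, Multipartite random graphs with given degrees: local limit, revisiting the giant, distances, arXiv:2607.16911 (2026).
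11. M. Molloy and B. Reed, A critical point for random graphs with a given degree sequence, *Random Structures & Algorithms* 6 (1995), 161–180.
12. M. Molloy and B. Reed, The size of the giant component of a random graph with a given degree sequence, *Combin. Probab. Comput.* 7 (1998), 295–305.
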